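\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\greg}{\mathfrak{g}_{\mathrm{reg}}}
\newcommand{\gsing}{\mathfrak{g}_{\mathrm{sing}}}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title{On the codimension of Mishchenko--Fomenko bifurcation diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
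A regular element $a$ of a complex semisimple Lie algebra $\g$ determines a Mishchenko--Fomenko system, whose critical values form the bifurcation diagram $\Sigma_a$. Crooks and R\"oser showed that $\Sigma_a$ has codimension one for non-nilpotent $a$, and that the possible codimensions for nilpotent $a$ are one and two. We give a short proof of their theorem, using linear algebra and two classical facts due to Kostant. The same argument settles the nilpotent case: codimension two occurs exactly when $a$ is nilpotent and $\g$ is a direct sum of copies of $\sln_2$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{Section: Introduction}
\subsection{Context and main results}
The argument shift method of Mishchenko and Fomenko \cite{MF} turns the invariant polynomials of a semisimple Lie algebra into a completely integrable system. Let $\g$ be a complex semisimple Lie algebra of rank $\ell\geq 1$, let $G$ be its adjoint group, and put $b:=\frac12(\dim(\g)+\ell)$. An element $x\in\g$ is \textit{regular} if its centralizer $\g_x$ has dimension $\ell$, and \textit{singular} otherwise; this partitions $\g$ into subsets $\greg$ and $\gsing$. For $a\in\greg$, the functions
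$$x\mapsto f(x+\lambda a),\qquad f\in\C[\g]^G,\quad\lambda\in\C,$$
generate the \textit{Mishchenko--Fomenko subalgebra} $\mathcal F_a\subseteq\C[\g]$. It is a polynomial algebra in $b$ variables \cite[Section 3]{PY08}, and the \textit{Mishchenko--Fomenko system} is the induced morphism
$$F_a:\g\longrightarrow\mathrm{Spec}(\mathcal F_a)\cong\C^b.$$

Bolsinov \cite{Bolsinov} identified the critical locus of $F_a$ with $\gsing^a:=\gsing+\C a$. Its image
$$\Sigma_a:=F_a(\gsing^a)$$
is the \textit{bifurcation diagram}, which Brailov \cite{Brailov} and Konyaev \cite{Konyaev} have compared with the discriminant of a spectral curve. By the dimension of $\Sigma_a$ we mean that of its Zariski closure. Crooks and R\"oser showed in \cite{CR20} that the codimension of $\Sigma_a$ is always one or two, and subsequently obtained the following sharper statement \cite[Theorem 1.1]{CR21}.

\begin{thm*}[Crooks--R\"oser]
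Let $a\in\greg$. The codimension of $\Sigma_a$ in $\mathrm{Spec}(\mathcal F_a)$ is one when $a$ is not nilpotent. It is one or two when $a$ is nilpotent, and both values occur.
\end{thm*}

Their proof for non-nilpotent $a$ computes the rank of $F_a$ along $\gsing^a$ at a subregular semisimple element. It draws on the theory of decomposition classes, a description of invariant vector fields, and Panyushev and Yakimova's results \cite{PY20} about completeness on non-regular orbits. The nilpotent case is treated separately, by combining \cite{CR20} with a matrix calculation in $\sln_3$. We give one argument that covers both cases and needs none of these inputs. It also determines the codimension for every pair $(\g,a)$.

\begin{thm}\label{Thm: Main}
Let $a\in\greg$.
\begin{itemize}
\item[(i)] If $\g$ has a simple ideal of rank at least two, then the codimension of $\Sigma_a$ in $\mathrm{Spec}(\mathcal F_a)$ is one.
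\item[(ii)] If $\g\cong\sln_2^{\oplus\ell}$, then this codimension is one for non-nilpotent $a$ and two for nilpotent $a$.
\end{itemize}
\end{thm}

Every $\g$ falls under (i) or (ii), so Theorem \ref{Thm: Main} contains the theorem of Crooks and R\"oser. In particular, a regular nilpotent element gives codimension two in $\sln_2$ and codimension one in $\sln_3$.

The simplification has two sources. First, we replace the singular variety $\gsing^a$ with a linear subspace $\C a+\rr_\alpha\subseteq\gsing^a$ of dimension $b-1$, so that no question of smoothness or tangent spaces arises. Second, we bound the kernel of $dF_a$ on a Borel subalgebra directly, by inspecting the two leading coefficients of one polynomial identity (Lemma \ref{Lemma: Kernel}).

Several ideas are borrowed. From \cite{CR21} we keep the plan of testing the rank of $dF_a$ at a generic point on the wall of a simple root, and the role of the corresponding $\sln_2$-component of $a$. Comparing coefficients along a pencil of linear maps is the standard Kronecker, or Lenard--Magri, technique of bi-Hamiltonian geometry; see \cite{Bolsinov,PY08}. Kostant's affine space $\xi+\bb$ is used in \cite{CRR,CR21}, as it is here, to keep a line inside $\greg$.

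Section \ref{Section: Ingredients} fixes notation and collects standard facts. Section \ref{Subsection: Bound} proves a lower bound for $\dim(\Sigma_a)$, from which Sections \ref{Subsection: Proof i} and \ref{Subsection: Proof ii} deduce the two parts of Theorem \ref{Thm: Main}.

\section{Some ingredients}\label{Section: Ingredients}

\subsection{Lie-theoretic preliminaries}
Fix a Borel subalgebra $\bb=\h\oplus\uu$ of $\g$, where $\h$ is a Cartan subalgebra and $\uu=[\bb,\bb]$. Then $\dim(\bb)=b$ and $\dim(\uu)=b-\ell$. Write $\Delta^+$ for the positive roots, $\Pi$ for the simple roots, and $\g_\beta$ for the root space of a root $\beta$. For $\alpha\in\Pi$, choose an $\sln_2$-triple $(e_\alpha,h_\alpha,e_{-\alpha})$ with $e_{\pm\alpha}\in\g_{\pm\alpha}$. Put
$$\xi:=\sum_{\alpha\in\Pi}e_{-\alpha},$$
and define $\rho^\vee\in\h$ by $\alpha(\rho^\vee)=1$ for all $\alpha\in\Pi$. The eigenvalues of $\ad_{\rho^\vee}$ grade $\g$ by \textit{height}. The elements $2\rho^\vee$ and $\xi$ are the neutral and negative members of a principal $\sln_2$-triple, so $\ad_\xi$ is injective on $\uu$.

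Let $f_1,\ldots,f_\ell$ be homogeneous free generators of $\C[\g]^G$. Their degrees $d_1,\ldots,d_\ell$ sum to $b$. Put $\chi:=(f_1,\ldots,f_\ell):\g\longrightarrow\C^\ell$, and note that $[\g,z]\subseteq\ker(d\chi_z)$ for all $z\in\g$ by invariance. We use two results of Kostant.
\begin{itemize}
\item[(K1)] The differential $d\chi_z$ is surjective if and only if $z\in\greg$ \cite[Theorem 9]{Kostant63}.
\item[(K2)] The affine space $\xi+\bb$ lies in $\greg$ and meets every regular adjoint orbit \cite[Lemma 10 and Theorem 8]{Kostant63}.
\end{itemize}

The next lemma is the infinitesimal form of Kostant's cross-section theorem \cite[Theorem 1.2]{Kostant78}. We include its short proof.

\begin{lem}\label{Lemma: Exact}
If $z\in\xi+\bb$, then $w\mapsto[w,z]$ is an isomorphism from $\uu$ onto $\bb\cap\ker(d\chi_z)$.
\end{lem}

\begin{proof}
The map takes values in $\bb\cap\ker(d\chi_z)$, since $[\uu,\xi+\bb]\subseteq\bb$. If $w'$ is the lowest-height component of a non-zero $w\in\uu$, then $[w',\xi]\neq0$ is the lowest-height component of $[w,z]$. Hence the map is injective, i.e.\ $\uu\cap\g_z=\{0\}$. Taking orthogonal complements under the Killing form gives $\bb+[\g,z]=\g$. Now $d\chi_z$ vanishes on $[\g,z]$ and is surjective by (K1) and (K2), so its restriction to $\bb$ is surjective. The kernel of this restriction therefore has dimension $b-\ell=\dim(\uu)$.
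\end{proof}

\subsection{The Mishchenko--Fomenko system in coordinates}
For $a\in\greg$, expand
$$f_i(x+\lambda a)=f_i(a)\lambda^{d_i}+\sum_{j=0}^{d_i-1}f_{ij}(x)\lambda^j.$$
The $b$ polynomials $f_{ij}$ freely generate $\mathcal F_a$ \cite[Section 3]{PY08}, and we regard $F_a$ as the map $(f_{ij}):\g\longrightarrow\C^b$. In these coordinates $F_{\Ad_g(a)}\circ\Ad_g=F_a$ for all $g\in G$, so $\Sigma_a$ depends only on the adjoint orbit of $a$. By (K2), we may always assume that $a\in\xi+\bb$.

Differentiating the expansion in $x$ gives the first identity below, and the second follows from it by homogeneity:
$$(df_i)_{x+\lambda a}=\sum_{j=0}^{d_i-1}\lambda^j(df_{ij})_x,\qquad (df_i)_{a+tx}=\sum_{j=0}^{d_i-1}t^{d_i-1-j}(df_{ij})_x.$$
If $x+\lambda a$ is singular, then (K1) and the first identity give a non-trivial linear relation among the $(df_{ij})_x$. Thus $\Sigma_a$ consists of critical values of $F_a$, and generic smoothness yields
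\begin{equation}\label{Eq: Upper}
\dim(\Sigma_a)\leq b-1.
\end{equation}
The second identity shows that
\begin{equation}\label{Eq: Kernel}
\ker\big((dF_a)_x\big)=\bigcap_{t\in\C}\ker(d\chi_{a+tx}),\qquad x\in\g.
\end{equation}

\subsection{A linear space of singular elements}
For $\alpha\in\Pi$, put
$$\uu_\alpha:=\bigoplus_{\beta\in\Delta^+\setminus\{\alpha\}}\g_\beta\qquad\text{and}\qquad\rr_\alpha:=\ker(\alpha)\oplus\uu_\alpha.$$
These are the nilpotent and solvable radicals of the parabolic subalgebra $\p_\alpha:=\g_{-\alpha}\oplus\bb$. We have $[\p_\alpha,\rr_\alpha]\subseteq\uu_\alpha$ and
$$\bb=\C h_\alpha\oplus\C e_\alpha\oplus\rr_\alpha,$$
so that $\dim(\rr_\alpha)=b-2$.

\begin{lem}\label{Lemma: Singular}
If $\alpha\in\Pi$, then $\rr_\alpha\subseteq\gsing$.
\end{lem}

\begin{proof}
For $y\in\rr_\alpha$, the operator $\ad_y$ maps $\p_\alpha$ into $\uu_\alpha$. Hence $\dim(\g_y)\geq\dim(\p_\alpha)-\dim(\uu_\alpha)=\ell+2$.
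\end{proof}

Given $a\in\xi+\bb$, there are unique $p,q\in\C$ with
\begin{equation}\label{Eq: pq}
a\equiv\xi+ph_\alpha+qe_\alpha\pmod{\rr_\alpha},
\end{equation}
and we define
$$\delta_\alpha(a):=p^2+q.$$
This is minus the determinant of $e_{-\alpha}+ph_\alpha+qe_\alpha$, viewed as the matrix $\left(\begin{smallmatrix}p&q\\1&-p\end{smallmatrix}\right)\in\sln_2$.

\section{The proof of Theorem \ref{Thm: Main}}\label{Section: Proof}

\subsection{A lower bound}\label{Subsection: Bound}
In this subsection we fix $a\in\xi+\bb$ and $\alpha\in\Pi$. Define $x\in\h$ by $\alpha(x)=0$ and $\beta(x)=1$ for all $\beta\in\Pi\setminus\{\alpha\}$. Then $x\in\rr_\alpha$ and $\g_x\cap\uu=\C e_\alpha$.

\begin{lem}\label{Lemma: Kernel}
If $v\in\bb$ and $(dF_a)_x(v)=0$, then $v\in\C[e_\alpha,a]$.
\end{lem}

\begin{proof}
We may assume that $v\neq0$. For each $t\in\C$ we have $a+tx\in\xi+\bb$. By \eqref{Eq: Kernel} and Lemma \ref{Lemma: Exact}, there is a unique $w(t)\in\uu$ with
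\begin{equation}\label{Eq: Pencil}
v=[w(t),a+tx].
\end{equation}
This linear system for $w(t)$ has full column rank at every $t\in\C$. Cramer's rule then shows $w(t)$ to be a rational function of $t$ without poles in $\C$, and hence a polynomial
$$w(t)=w_0+w_1t+\cdots+w_kt^k,\qquad w_j\in\uu,\quad w_k\neq0.$$
The coefficient of $t^{k+1}$ in \eqref{Eq: Pencil} gives $[w_k,x]=0$, so $w_k=ce_\alpha$ with $c\neq0$. If $k\geq1$, then the coefficient of $t^k$ gives
$$c[e_\alpha,a]+[w_{k-1},x]=0.$$
This is impossible, because $[e_\alpha,a]\in h_\alpha+\uu$ and $[w_{k-1},x]\in\uu$. Therefore $k=0$ and $v=c[e_\alpha,a]$.
\end{proof}

\begin{prop}\label{Prop: Bound}
We have $\dim(\Sigma_a)\geq b-2$. If $\delta_\alpha(a)\neq0$, then $\dim(\Sigma_a)=b-1$.
\end{prop}

\begin{proof}
The vector space $V:=\C a+\rr_\alpha$ contains $x$, and it lies in $\gsing^a$ by Lemma \ref{Lemma: Singular}. Writing $L:=(dF_a)_x$, we thus have
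$$\dim(\Sigma_a)\geq\dim(F_a(V))\geq\dim(L(V)).$$
Since $[\rho^\vee,a]=[\rho^\vee,a+tx]$ for all $t$, it follows from \eqref{Eq: Kernel} that $L([\rho^\vee,a])=0$. Hence
$$L(V)=L(\C a'+\rr_\alpha),\qquad\text{where}\quad a':=a+[\rho^\vee,a].$$
The identity $[\rho^\vee,\xi]=-\xi$ shows that $a'\in\bb$. As $\rr_\alpha$ is an ideal of $\bb$, the congruence \eqref{Eq: pq} gives
$$[e_\alpha,a]\equiv h_\alpha-2pe_\alpha\quad\text{and}\quad a'\equiv ph_\alpha+2qe_\alpha\pmod{\rr_\alpha}.$$

In particular $[e_\alpha,a]\notin\rr_\alpha$. Lemma \ref{Lemma: Kernel} then shows $L$ to be injective on $\rr_\alpha$, so $\dim(L(V))\geq b-2$. The two vectors above have determinant $2(p^2+q)=2\delta_\alpha(a)$ in the basis $h_\alpha,e_\alpha$ of $\bb/\rr_\alpha$. If this is non-zero, then $\C a'+\rr_\alpha$ is a $(b-1)$-dimensional subspace of $\bb$ that does not contain $[e_\alpha,a]$. By Lemma \ref{Lemma: Kernel} again, $L$ is injective on this subspace. Thus $\dim(\Sigma_a)\geq b-1$, and equality holds by \eqref{Eq: Upper}.
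\end{proof}

\subsection{The proof of Theorem \ref{Thm: Main}(i)}\label{Subsection: Proof i}
Assume that $a\in\xi+\bb$. By hypothesis, there are $\alpha,\beta\in\Pi$ such that $\alpha+\beta$ is a root. Since $[\g_{\alpha+\beta},\g_{-\beta}]=\g_\alpha$, we may choose $e\in\g_{\alpha+\beta}$ with $[e,e_{-\beta}]=e_\alpha$. Consider the conjugates
$$a_s:=\exp(s\,\ad_e)(a),\qquad s\in\C.$$
The element $e$ has height two, and $\rr_\alpha$ contains $\g_\beta$ as well as all root spaces of height at least two. It follows that
$$a_s\equiv a+s[e,\xi]\equiv a+se_\alpha\pmod{\rr_\alpha}.$$
Hence $a_s\in\xi+\bb$ and $\delta_\alpha(a_s)=\delta_\alpha(a)+s$. Choosing $s\neq-\delta_\alpha(a)$ and applying Proposition \ref{Prop: Bound} to $a_s$, we obtain $\dim(\Sigma_a)=\dim(\Sigma_{a_s})=b-1$.\qed

\subsection{The proof of Theorem \ref{Thm: Main}(ii)}\label{Subsection: Proof ii}
Assume again that $a\in\xi+\bb$. The simple ideals of $\g$ are now copies of $\sln_2$ indexed by $\Pi$, and we write $y_\alpha$ for the components of $y\in\g$. Then $\delta_\alpha(a)=-\det(a_\alpha)$ for each $\alpha\in\Pi$. If $a$ is not nilpotent, then one of these determinants is non-zero, and Proposition \ref{Prop: Bound} gives $\dim(\Sigma_a)=b-1$.

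Suppose that $a$ is nilpotent, so that $a_\alpha^2=0$ for all $\alpha\in\Pi$. Taking the polynomials $\tr(y_\alpha^2)$ as generators of $\C[\g]^G$, we have
$$F_a(y)=\big(\tr(y_\alpha^2),\,2\tr(y_\alpha a_\alpha)\big)_{\alpha\in\Pi}.$$
An element of $\g$ is singular exactly when one of its components is zero. Each $y\in\gsing^a$ therefore satisfies $y_\alpha\in\C a_\alpha$ for some $\alpha$, and the two coordinates of $F_a(y)$ indexed by this $\alpha$ vanish. So $\Sigma_a$ lies in a finite union of linear subspaces of codimension two. Together with the first assertion of Proposition \ref{Prop: Bound}, this gives $\dim(\Sigma_a)=b-2$.\qed

\end{document}
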